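# Isostaticity and criticality of the jammed linear perceptron: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and a scaling ansatz indicate that the spherical perceptron with linear cost is critical throughout its glassy jammed phase. We prove criticality at every point of that phase, starting from the recently established Parisi formula and using no ansatz or computer assistance. With high probability, every local minimum has exactly $N-1$ contacts. Replica symmetry breaking is continuous near overlap one. In the ground state, the gap density diverges on both sides of zero and the force distribution has a pseudogap at both ends. These four singularities satisfy Wyart's relation up to constant factors, and obey power-law bounds corresponding to $1/3\le\gamma<1/2$ and $0<\theta\le1$. We also derive a new exact relation among their amplitudes. Convergence of the exponents to their numerical jamming values is not proved.

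*Introduction —* Sphere packings at jamming are isostatic, with a gap density $\sim h^{-\gamma}$ and a force density $\sim\hat f^{\theta}$. Marginal stability suggests $\gamma=1/(2+\theta)$ [1]. Full replica symmetry breaking (RSB) predicts $\gamma_J\simeq0.4127$ and $\theta_J\simeq0.4231$, both for spheres [2] and for the non-convex perceptron [3].

Franz, Sclocchi and Urbani [4] found that a linear cost spreads this behavior over the whole glassy unsatisfiable (RSB-UNSAT) phase of the perceptron. Their evidence consists of simulations and a scaling solution. The latter assumes continuous RSB near overlap one and a power-law order parameter. Extensions at the same level of rigor appear in [5].

Three recent results put parts of jamming theory on firm ground. Parisi and Zamponi [6] derived Wyart's relation within the scaling ansatz. The Parisi formula for the spherical perceptron was proved in [7]. The closest work to ours is [8], which treats one point, the jamming threshold at margin $-1$ with quadratic cost. There it proves isostaticity, continuous RSB and two-sided estimates on small gaps and forces, and it determines the exponents with computer assistance.

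To our knowledge, criticality away from the jamming threshold has not been proved. Here we prove it in the entire two-dimensional phase proposed in [4]. We also obtain two statements of a different kind: an exact contact count for all local minima, and a relation among critical amplitudes.

*The model —* Let $\underline w\in\mathbb R^N$ with $|\underline w|^2=N$, and let $\underline\xi^\mu$, $\mu\le M=\lfloor\alpha N\rfloor$, be independent standard Gaussian vectors. Define

$$h_\mu=\frac{\underline\xi^\mu\cdot\underline w}{\sqrt N}-\sigma,\qquad H_\varepsilon=\sum_\mu v_\varepsilon(h_\mu),\qquad v_\varepsilon(h)=\max_{0\le f\le1}\Big(-fh-\frac{\varepsilon f^2}2\Big).\tag{1}$$

The linear cost is $H=H_0$. For $\varepsilon>0$ this is the smoothed cost of [4], with forces $\hat f_\mu=-v_\varepsilon'(h_\mu)\in[0,1]$. A *contact* is a constraint with $h_\mu=0$. We write $e(\alpha,\sigma)=\lim_N\min H/N$; Appendix A shows that this limit exists in probability.

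With $Z$ standard Gaussian, a stable replica symmetric solution is a number $\chi>0$ such that

$$\alpha\,\mathbb E\min\{\chi,(\sigma-Z)_+\}^2=1,\qquad \alpha\,\mathbb P(\sigma-\chi<Z<\sigma)\le1.\tag{2}$$

Equality in the second condition gives the de Almeida–Thouless line. The *RSB-UNSAT phase* is the set of $(\alpha,\sigma)$ where $e>0$ and (2) has no solution. We fix any such point. The constants implied by $\lesssim$ and $\asymp$ may depend on it.

*Results —* The first result holds at every energy, and hence for every minimization protocol.

**Theorem 1.** With probability tending to one, every local minimum of $H$ on the sphere has exactly $N-1$ contacts.

The second result concerns ground states. Appendix A constructs random variables $G_1$ and $F_1$ with the following properties.

- The empirical gap distribution of any configuration with $H\le\min H+o(N)$ converges in probability to the law of $G_1$.
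- The empirical force distribution of a ground state of $H_\varepsilon$ converges to the law of $F_1$, as $N\to\infty$ and then $\varepsilon\to0$.

It also constructs the zero-temperature order parameters $\lambda(q)$ and $y(q)=-\dot\lambda(q)$, called $\hat\lambda$ and $y$ in [4]. Put $\tau=1-q$ and

$$\mathcal G_\pm(u)=\mathbb P(0<\pm G_1\le u),\quad \mathcal F_+(u)=\mathbb P(0<F_1\le u),\quad \mathcal F_-(u)=\mathbb P(0<1-F_1\le u).$$

**Theorem 2.**

(a) $\lambda(1)=0$, and $y$ is continuous and strictly increasing on some interval $[q_*,1)$.

(b) $\mathbb P(G_1=0)=\mathbb P(0<F_1<1)=1/\alpha$.

(c) As $q\to1$,
$$\mathcal G_\pm(\sqrt\tau)\asymp\mathcal F_\pm\big(\sqrt\tau/\lambda(q)\big)\asymp\lambda(q).\tag{3}$$

(d) There are absolute constants $\gamma_*<1/2$ and $\theta_*=1/\gamma_*-2>0$ such that, for all small $u$ and all $t\in(0,1]$,
$$t^{2/3}\lesssim\frac{\mathcal G_\pm(tu)}{\mathcal G_\pm(u)}\lesssim t^{1-\gamma_*},\qquad t^{2}\lesssim\frac{\mathcal F_\pm(tu)}{\mathcal F_\pm(u)}\lesssim t^{1+\theta_*}.\tag{4}$$
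For small $h\ne0$, $G_1$ has a density with $|h|^{-1/3}\lesssim\rho(h)\lesssim|h|^{-\gamma_*}$.

(e) The following limits exist and coincide:
$$\lim_{u\to0}\frac{\mathcal G_+(u)}{\mathcal G_-(u)}=\lim_{u\to0}\frac{\mathcal F_+(u)}{\mathcal F_-(u)}=r\in(0,\infty).\tag{5}$$
Moreover $r-1$ has the sign of $\frac12-\mathbb EF_1$.

Eq. (3) gives $\mathcal F_\pm(u/\mathcal G_\pm(u))\asymp\mathcal G_\pm(u)$. This is Wyart's relation in a form that does not presuppose exponents. If any one of the four distributions has an exponent, then all four do, and in the notation of [4] they satisfy $\gamma_+=\gamma_-=1/(2+\theta)=1/(2+\theta')$.

Eq. (5) says that the asymmetry between small positive and negative gaps equals the asymmetry between forces near $0$ and near $1$. The two scaling regions of [4] therefore have equal weight only when the mean force per constraint is $1/2$.

*Theory —* We outline the argument here; the proofs are in the appendices. The ground state energy is a variational problem over $\lambda$ and a force martingale. The central quantity is the local stiffness $K=-m'(q,h)\in(0,1)$, where $m$ solves the Parisi equation of [4]. Wherever RSB is continuous, optimality gives

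$$\alpha\,\mathbb EK^2=1,\qquad\alpha\,\mathbb E[K(1-K)]=\zeta\lambda(q).\tag{6}$$

The constant $\zeta$ is the derivative of the energy with respect to the relative radius of the sphere. Any breaking of replica symmetry forces $\zeta>0$, which yields $\lambda(1)=0$ and Theorem 1.

We then bound $|K'|$ above and below by explicit functions of $K$. These bounds exclude plateaus of $y$ near $q=1$. They also show that $K$ has two fronts of width $\sqrt\tau$, at $h=0$ and $h=-\lambda$. By (6) each front carries mass of order $\lambda$, which gives (3).

The density at a front is thus of order $\lambda/\sqrt\tau$. The Fokker–Planck equation shows that it grows at least like $\lambda^{-1/2}$ and at most like $\lambda^{-1+\delta}$ for some $\delta>0$. Comparing these estimates gives (4). Finally, the diffusion run backward from a front forgets its starting point, which gives (5).

*Conclusions —* The linear perceptron is isostatic and critical throughout its RSB-UNSAT phase. Eq. (5) adds a parameter-free prediction that simulations can test.

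Two claims of [4] remain unproved. First, (4) confines the exponents to ranges around the jamming values, but does not show that they exist or equal $\gamma_J$ and $\theta_J$. On this point [8] is sharper at the one jamming point it treats. Second, Theorem 2 concerns ground states; for higher local minima we prove only isostaticity.

## Appendix A: Dictionary between ground states and martingales

Martingale forms of the Parisi formula are due to Mourrat [9]. For quadratic cost, Ref. [8] uses a convex martingale problem and identifies the gap law by perturbing the cost. We follow that strategy. Dots denote $q$-derivatives and primes denote spatial derivatives.

**The cited formula.** Let $\Lambda$ be the set of continuous, concave, nonincreasing $\lambda:[0,1]\to[0,\infty)$ with $\lambda(0)>0$. Put $y=-\dot\lambda$ (right derivative), $\chi=\lambda(1)$ and $\nu=y\,dq+\chi\delta_1$. For a Brownian motion $B$ and an adapted control $U$, let

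$$h^U=B_1-\sigma+\int U\,d\nu,\qquad\mathcal V_V[\lambda]=\sup_U\mathbb E\Big[-V(h^U)-\tfrac12\int U^2d\nu\Big].$$

After rescaling by $\beta$, the main theorem of [7] reads as follows. For bounded continuous $V$ and any $\alpha,\beta>0$, with $d\underline w$ the uniform probability measure,

$$\frac1{\beta N}\log\int e^{-\beta\sum_\mu V(h_\mu)}d\underline w\ \longrightarrow\inf_{\lambda\in\Lambda,\ \lambda\le\beta\tau}\Big\{\alpha\mathcal V_V[\lambda]+\frac12\int_0^1\Big(\frac1\lambda-\frac1{\beta\tau}\Big)dq\Big\}\tag{A1}$$

in probability.

This extends to $V=v_\varepsilon+t\psi$ with $\psi$ bounded and 1-Lipschitz. Indeed, truncating $v_\varepsilon$ at height $L$ changes it by at most $h^2/4L$. With high probability $\sum h_\mu^2\le CN$ on the whole sphere, and nearly optimal controls have $\mathbb E(h^U)^2\le C(1+\beta)$. So both sides change by $O(1/L)$ at fixed $\beta$.

Also, $\sum V(h_\mu)$ is $C\sqrt N$-Lipschitz with high probability. The left side of (A1) is therefore within $O(\beta^{-1}\log\beta)$ of $-\min\sum V(h_\mu)/N$.

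**Zero temperature.** For a martingale $F_q=F_0+\int_0^q\phi\,dB$ with values in $[0,1]$, define

$$\mathcal A_\varepsilon(\lambda,F)=\alpha\,\mathbb E\Big[F_1(B_1-\sigma)+\frac\varepsilon2F_1^2+\frac12\int F^2d\nu\Big]+\frac12\int_0^1\frac{dq}\lambda .$$

Note that $\mathbb E\int F^2d\nu=\lambda(0)F_0^2+\int\lambda\,\mathbb E\phi^2dq$. We have

- $-v_\varepsilon(h^U)\le F_1h^U+\varepsilon F_1^2/2$,
- $\mathbb E[F_1\int U\,d\nu]=\mathbb E\int FU\,d\nu$,
- $|h^U-h^F|^2\le\lambda(0)\int(U-F)^2d\nu$.

Completing the square gives

$$\alpha\mathcal V_{v_\varepsilon+t\psi}[\lambda]+\frac12\int\frac{dq}\lambda\le\mathcal A_\varepsilon(\lambda,F)-\alpha t\,\mathbb E\psi(h^F)+\frac{\alpha t^2\lambda(0)}2,\tag{A2}$$

where the term $\frac12\int dq/\lambda$ is omitted from both sides if it is infinite.

If $F$ minimizes the right side at $t=0$ and fixed $\lambda$, its first-order condition says that $F_1$ attains the maximum in (1) at $h=h^F$. The control $U=F$ then gives equality in (A2).

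Insert the trial function $\min(\lambda,\beta\tau)$ in (A1), apply (A2) with $F$ fixed, and let $\beta\to\infty$. This gives, in probability,

$$\liminf_N\frac1N\min\Big[H_\varepsilon+t\sum_\mu\psi(h_\mu)\Big]\ge-\mathcal A_\varepsilon(\lambda,F)+\alpha t\,\mathbb E\psi(h^F)-\frac{\alpha t^2\lambda(0)}2.\tag{A3}$$

Conversely, for $\lambda\le\beta\tau$ we have $\frac1\lambda-\frac1{\beta\tau}\ge\frac1{\lambda+\delta}-\frac1{\beta\tau+\delta}$. So for $V=v_\varepsilon$ the right side of (A1) is at least $\inf\mathcal A_\varepsilon-\frac{\alpha\delta}2-\frac12\int\frac{dq}{\beta\tau+\delta}$. Letting $\beta\to\infty$ and then $\delta\to0$ proves $\min H_\varepsilon/N\to-\inf\mathcal A_\varepsilon$.

**Existence of minimizers.** We have $|\mathbb EF_1(B_1-\sigma)|\le\sqrt{(1+\sigma^2)F_0}$. Hence $\lambda(0)$ is bounded above and away from zero on the set $\{\mathcal A_\varepsilon\le-e/2\}$.

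This set is compact for locally uniform convergence of $\lambda$ on $[0,1)$ and weak $L^2$ convergence of $F_1$, and $\mathcal A_\varepsilon$ is lower semicontinuous. Minimizers therefore exist for small $\varepsilon\ge0$. From now on $(\lambda,F)$ is a minimizer at $\varepsilon=0$, and $G_1=h^F$. The first-order condition reads

$$F_1=0\ \text{ if } G_1>0,\qquad F_1=1\ \text{ if } G_1<0.\tag{A4}$$

**The Parisi equation.** Let $f(q,h)$ be the value of the control problem started from $(q,h)$. The duality above gives

$$f(q,h)=\min_F\Big\{F_qh+\frac{\lambda(q)}2F_q^2+\mathbb E\int_q^1\Big(\phi+\frac\lambda2\phi^2\Big)dp\Big\}.\tag{A5}$$

We use the standard theory of this equation [10]:

- $\dot f=-\frac12(f''+yf'^2)$, with $f(1,\cdot)=-v_\chi$.
- Away from $q=1$, the spatial derivatives of $f$ are bounded and depend continuously on $(q,h)$ and on $\lambda$. Those of order at least two decay as $|h|\to\infty$.
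- The optimizer is $F_q=f'(q,h_q)$, where $dh_q=yF_q\,dq+dB_q$ and $h_0=-\sigma$.

Put
$$K=-\lambda f'',\qquad s=K(1-K),\qquad g=-K',\qquad a=y/\lambda,\qquad G_q=h_q+\lambda F_q.$$

Concavity of $\lambda$ gives $a\tau\le1$. By (A5), $f$ is concave. The shift $U\to U-h/\lambda$ shows that $f+h^2/2\lambda$ is convex. Hence $0\le K\le1$, and the strong maximum principle makes both inequalities strict for $q<1$. Itô's formula gives

$$dF=-\frac K\lambda dB,\quad dG=(1-K)\,dB,\quad dK=-g\,dB-as\,dq,\quad dg=g'dB-a(1-3K)g\,dq.\tag{A6}$$

**Uniqueness.** The functional $\mathcal A_0$ is jointly convex in $(1/\lambda,F)$, and $\Lambda$ is closed under harmonic means. The equality case of convexity forces two minimizers to have the same $\lambda(0)F_0$ and the same process $K=-\lambda\phi$. By the drift of $K$ in (A6), they have the same $a$. They are thus related by $(\lambda,F)\to(t\lambda,F/t)$. Both martingales have essential supremum $1$, so $t=1$.

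**Gap and force laws.** Apply (A3) at a minimizer, for small $t$ of both signs. Every near-ground state of $H_\varepsilon$ then satisfies $M^{-1}\sum\psi(h_\mu)\to\mathbb E\psi(h^F)$. At $\varepsilon=0$ this identifies the gap law.

For $\varepsilon>0$, let $(\lambda^\varepsilon,F^\varepsilon)$ be a minimizer. Its first-order condition is $F_1^\varepsilon=-v_\varepsilon'(h^{F^\varepsilon})$, so the force law is that of $F^\varepsilon_1$. Comparing the two minimization problems gives $\mathbb E(F_1^\varepsilon)^2\le\mathbb EF_1^2$. Compactness and uniqueness give $F_1^\varepsilon\to F_1$ weakly. Together these imply convergence in $L^2$.

**Optimality in $\lambda$.** Let $S\subset[0,1)$ be the support of the measure $dy$, counting $y(0)$ as an atom at $0$. Define

$$D(q)=\alpha\,\mathbb EF_q^2-\int_0^q\lambda^{-2}dp,\qquad J(q)=\int_q^1D\,dp,\qquad\text{so that}\quad\dot D=\frac{\alpha\,\mathbb EK^2-1}{\lambda^2}.$$

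At fixed $F$, the variation of $\mathcal A_0$ is $\frac12\int D\,d(\delta\nu)$.

Adding a constant to $\lambda$ gives $D(1)\ge0$, with equality if $\chi>0$. In particular $\int_0^1\lambda^{-2}\le\alpha$. Adding or removing mass in $dy$ gives $J\ge0$, with equality on $S$. Since $D(0)>0$, we have $0\notin S$. Hence

$$D=0\quad\text{and}\quad\alpha\,\mathbb EK^2\le1\qquad\text{on }S.\tag{A7}$$

By (A6), the derivative of $(\alpha\mathbb EK-1)/\lambda$ is $y\dot D$. Since $D\,dy=0$, there is a constant $\zeta$ with

$$\frac{\alpha\,\mathbb EK-1}\lambda=\zeta+yD,\qquad\frac{\alpha\,\mathbb Es}\lambda=\zeta-\frac d{dq}(\lambda D).\tag{A8}$$

The second identity is an ansatz-free counterpart of the one for $K(1-K)$ in [6].

**Lemma 1.** In the RSB-UNSAT phase, $\zeta>0$, $\chi=0$, and $S$ accumulates at $1$.

*Proof.* If $S$ is empty, then $\lambda\equiv\chi$ and $\chi F_1=\min\{\chi,(\sigma-B_1)_+\}$. The conditions $D(1)=0$ and $J\ge0$ then give (2), which is excluded. So pick $q\in S$.

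The function $\lambda D$ vanishes at $q$ and at $1$. Integrating (A8) gives $\zeta(1-q)=\alpha\int_q^1\mathbb Es/\lambda\,dp>0$.

Suppose $\chi>0$. As $q\to1$, $K$ converges weakly to the indicator of $[-\chi,0]$. Since $0\le K\le1$, it follows that $s\to0$ locally in $L^1$. The density of $h_q$ stays bounded because $\int a<\infty$, so $\mathbb Es\to0$. By (A8), the derivative of $\lambda D$ tends to $\zeta>0$. Thus $D<0$ near $1$, contradicting $J\ge0$.

Hence $\chi=0$. Since $\int\lambda^{-2}<\infty$, the function $y$ is unbounded, so $S$ accumulates at $1$. ∎

## Appendix B: Scaling bounds for the fullRSB equations

Put
$$\Delta(q)=\int_q^1\lambda^{-2}dp,\qquad\Sigma=\lambda^2\Delta.$$
Then $\Sigma\ge\tau$, so $\sqrt\tau/\lambda\le\sqrt\Delta\to0$.

We use the centered coordinate $x=h+\lambda/2$ and regard $F,G,K,g$ as functions of $(q,x)$. The process $x_q$ has drift $b=y(F-\frac12)$, and $b'=-aK$. The symmetry $(F,B)\to(1-F,-B)$ of (A5) makes $K$ even, and $b$ and $G$ odd.

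The integral term in (A5) is at least $-\frac12\int_q^1dp/\lambda\ge-\lambda\Delta/2$, and it vanishes for $\phi=0$. So $f+v_{\lambda(q)}$ takes values in $[-\lambda\Delta/2,0]$. Its second derivative is bounded by $1/\lambda$. Interpolation gives

$$\big|F-\min\{1,(-h/\lambda)_+\}\big|\le\sqrt\Delta,\qquad\text{hence}\qquad\max_xK\ge1-2\sqrt\Delta.\tag{B1}$$

The second bound follows by averaging $K=-\lambda F'$ over $-\lambda<h<0$.

### 1. Barriers

Let $\mathcal L=\partial_q+\frac12\partial_x^2+b\partial_x$. For functions $W(k)$ and $T(\tau)>0$, put $\bar W=W(K)/\sqrt T$, $\Xi=g-\bar W$ and

$$r_W(k)=1-3k-k(1-k)\,W_k/W.$$

Eq. (A6) gives

$$\mathcal L\Xi+\Big[a(1-3K)+\frac{W_{kk}\,(g+\bar W)}{2\sqrt T}\Big]\Xi=-\frac{\bar W}{2T}\,\big\{T_\tau+WW_{kk}+2aT\,r_W\big\}.\tag{B2}$$

In all cases below, the coefficient of $\Xi$ is bounded above away from $q=1$. We apply the maximum principle on $x\ge0$, in the direction of increasing $\tau$. It propagates $\Xi\le0$ when the braces are nonpositive, and $\Xi\ge0$ when they are nonnegative.

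**Lemma 2.** For $x>0$ we have $g>0$, and

$$\tfrac53K\big(1-2\sqrt\Delta-K\big)_+^2\le\sqrt\tau\,g\le\sqrt2\,s^{3/4}.\tag{B3}$$

*Proof.* For the upper bound take $W=\sqrt2\,s^{3/4}$ and $T=\tau-\eta$. Then
$$WW_{kk}=-\frac{3(1+4s)}{8\sqrt s}\le-\frac32,\qquad r_W=\frac14-\frac32k,\qquad aT\le1.$$
So the braces are nonpositive. We have $g=0$ at $x=0$ and at infinity, and $\bar W\to\infty$ locally uniformly as $\tau\downarrow\eta$. Thus $\Xi\le0$. Let $\eta\to0$.

For the lower bound at a time $q$, take $\kappa=1-2\sqrt{\Delta(q)}$, $W=\frac53k(\kappa-k)_+^2$ and $T=\tau+\eta$. For $k<\kappa$,
$$r_W=2k\Big(\frac{1-k}{\kappa-k}-1\Big)\ge0,\qquad -WW_{kk}\le\frac{25}9\max_{[0,1]}\,t(1-t)^2(4-6t)=\frac{25}9\cdot\frac{3+2\sqrt3}{18}<1.$$
So the braces are nonnegative.

To obtain the terminal condition, freeze $\lambda$ after a time $q_n>q$. This only decreases $\Delta$, and (B1) remains valid. On $[q_n,1]$, $K$ is then the heat evolution of the indicator of $|x|<\lambda/2$. Thus $g>0$ for $x>0$ at these times, and by the maximum principle at all earlier times. The explicit formula also gives $\Xi\ge0$ for small $\tau$.

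By (B1), $K(p,0)\ge\kappa$ for $p\ge q$, so $\Xi=0$ at $x=0$. Hence $\Xi\ge0$. Let $\eta\to0$ and $q_n\to1$. The strong maximum principle keeps $g$ strictly positive. ∎

We may therefore use $k=K(q,x)$ as a coordinate on $x>0$, with $|dx|=dk/g$.

### 2. Densities

The density $P$ of $x_q$ solves $\dot P=\frac12P''-(bP)'$. Choose $q_0>0$ with $y=0$ on $[0,q_0]$. Then $P(q_0,\cdot)$ is Gaussian with mean $x_0=\lambda(0)/2-\sigma$.

We use two even solutions of the same equation. One is $\bar P(q,x)=P(q,x)+P(q,-x)$. The other is $P^\circ$, defined by $P^\circ(q_0,\cdot)=1$. Put $\ell=(\log P^\circ)'$ and $R=P/P^\circ$.

**Lemma 3.** Let $A=\lambda(0)|x_0|/q_0$. For $q\ge q_0$ and $x\ge0$,

$$(\log\bar P)'\le\frac A\lambda,\qquad-\frac1\lambda\int_0^q\frac{y(p)\,dp}{2\sqrt{1-p}}\le\ell\le0.\tag{B4}$$

Uniformly in $q\ge q_0$, the ratio $R$ is bounded above on $\mathbb R$ and bounded away from zero on compact sets.

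*Proof.* For an even positive solution $Q$ and a function $c(q)$, the quantity $Y=\lambda Q'+cQ$ satisfies
$$\dot Y-\tfrac12Y''+bY'-a(2K-1)Y=\big[\dot c+a(1-K)c-yg\big]Q,\qquad Y(q,0)=cQ(q,0).$$
By (B3), $0\le g\le1/(2\sqrt\tau)$. The maximum principle gives (B4) on taking $c=-A$ for $\bar P$, and $c=0$ or $c=\int_0^qy\,dp/(2\sqrt{1-p})$ for $P^\circ$.

The ratio solves
$$\dot R=\tfrac12R''+(\ell-b)R',\tag{B5}$$
so it is bounded above. Since $x\ell\le0$ and $|b|\le y/2$, the function $e^{-(q+\lambda(0)-\lambda(q))/2}/\cosh x-\eta$ is a subsolution of (B5). For each $\eta>0$, a small positive multiple of it lies below $R$ at $q_0$. This gives the lower bound. ∎

Let $x_{1/2}>0$ be the point where $K=\frac12$, and set $\omega=e^{A(x-x_{1/2})/\lambda}$. By (B4),

$$\bar P=\omega\tilde P,\qquad\tilde P\ \text{nondecreasing in }k.\tag{B6}$$

Now use the lower bound in (B3) and $\sqrt\tau/\lambda\to0$. As $q\to1$, we get $\omega\to1$ locally uniformly in $k\in(0,1)$. Moreover $1\le\omega\le(2k)^{-o(1)}$ for $k\le\frac12$, and $\omega\le1$ for $k\ge\frac12$.

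### 3. Continuous replica symmetry breaking

We exclude a plateau of $y$ by showing that $\mathbb EK^2$ has no local maximum on it. Lopatto [11] uses this strategy for the Sherrington–Kirkpatrick model, with different inequalities.

By (A6),
$$\frac d{dq}\mathbb EK^2=\mathbb E[g^2-2aKs].\tag{B7}$$

Suppose that $q_1<q_2$ are consecutive points of $S$, close to $1$. By (A7), $\dot D\le0$ at both ends and $\int_{q_1}^{q_2}\dot D=0$. So $\mathbb EK^2$ has an interior maximum.

On this interval $\dot a=a^2$, and (A6) gives
$$\frac{d^2}{dq^2}\mathbb EK^2=\mathbb E\big[g'^2-4a(1-3K)g^2+2a^2Ks(1-3K)\big].$$
At the maximum, (B7) vanishes. Subtracting $2a$ times (B7), we find

$$0\ge\mathbb E\big[g'^2+6a(2K-1)g^2+6a^2s^2\big]=\int\tilde P\,\omega\Big[gg_k^2+6a(2k-1)g+\frac{6a^2s^2}g\Big]dk.\tag{B8}$$

The function $\tilde P$ is a positive mixture of indicators of $\{k\ge k_0\}$. For a contradiction, it suffices to show that $\int_{k\ge k_0}\omega[\cdots]\,dk>0$ for every $k_0$. This is immediate for $k_0\ge\frac12$.

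For $k_0<\frac12$, rescale so that $\tau=1$, and put
$$\Gamma=\max_{[k_0,1/2]}g,\qquad t=2-\big(g(k_0)/\Gamma\big)^{3/2}\ge1.$$
For $q$ near $1$, (B3) gives $\Gamma\ge g(\frac12)\ge0.2$. If $k_0\le0.1$, it gives $\Gamma\ge g(\frac13)\ge0.24$. In that case $k^{1/8}(1-k)^{9/8}\le0.667$ and the upper bound in (B3) give $(g(k_0)/\Gamma)^{3/2}\le10k_0$. Thus $t\ge\max\{1,2-10k_0\}$.

Fix $\kappa<1$ and discard the nonnegative contribution of $k>\kappa$. The next three estimates hold up to factors arbitrarily close to $1$, uniformly in $k_0$ and $a$, when $\kappa$ and then $q$ are taken close to $1$.

1. We have $gg_k^2=\frac49[(g^{3/2})_k]^2$, and $g(\kappa)$ is small by (B3). By Cauchy–Schwarz, the first term contributes at least $\frac49t^2\Gamma^3$.
2. On $k>\frac12$, the other two terms contribute at least $12a^{3/2}\int_{1/2}^1s\sqrt{2k-1}\,dk=\frac47a^{3/2}$.
3. The negative contribution has size at most $6a\Gamma\int_{k_0}^{1/2}(1-2k)\,dk=\frac32(1-2k_0)^2a\Gamma$.

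The arithmetic–geometric mean inequality gives
$$\tfrac49t^2\Gamma^3+\tfrac27a^{3/2}+\tfrac27a^{3/2}\ge3\big(\tfrac{16}{441}\big)^{1/3}t^{2/3}a\Gamma>0.99\,t^{2/3}a\Gamma.$$
On the other hand, $\frac32(1-2k_0)^2\le0.96\,t^{2/3}$. This is clear for $k_0\ge0.1$. On $[0,0.1]$ the left side is convex, $0.96(2-10k_0)^{2/3}$ is concave, and the inequality between them holds at both endpoints.

This contradicts (B8). By Lemma 1, $S$ therefore contains an interval $[q_*,1)$. On it $D=0$, so (6) holds, and (B7) gives
$$\mathbb Eg^2=2a\,\mathbb E[Ks].\tag{B9}$$
Both expectations are continuous in $q$, so $a$ is continuous. This proves Theorem 2(a). Below we increase $q_*$ when needed.

### 4. Width of the fronts

**Lemma 4.** On $[q_*,1)$ we have $\tau\le\Sigma\le8\tau$.

*Proof.* Take $W=k^{2/3}(1-k)^{5/6}$. Then $r_W=\frac13-\frac32k$, and
$$-WW_{kk}=\frac{8+24k-27k^2}{36\,k^{2/3}(1-k)^{1/3}}\ge\frac34\cdot\frac{8+24k-27k^2}{4+23k}.$$
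Here we used $(\frac32k)^{2/3}(\frac49(1-k))^{1/3}\le k+\frac4{27}(1-k)$.

The right side is at least $\frac18$ on $[0,1]$. It is also at least $\frac65(1-k)$, because $1.2-4.8k+7.35k^2>0$. These two bounds cover the endpoints $c=0$ and $c=\frac25$ of
$$\vartheta(c):=\inf_k\{-WW_{kk}-2c\,r_W\}\ge\tfrac18+2c,\qquad0\le c\le\tfrac25,$$
and concavity of $\vartheta$ covers the rest.

The function $\vartheta$ is Lipschitz. Solve $T_\tau=\vartheta(aT)$ with $T(\eta)=0$. As long as $T>0$, (B2) gives $g\le W(K)/\sqrt T$, as in Lemma 2. Then (B9) implies
$$2aT\int\bar P\,\frac{ks}W\,dk\le\int\bar P\,W\,dk.$$

The function $W-\frac45ks/W$ changes sign once, from positive to negative. By (B6), its integral against $\bar P$ is at most a positive multiple of its integral against $\omega$. As $q\to1$, the latter tends to
$$\mathrm B\big(\tfrac53,\tfrac{11}6\big)-\tfrac45\mathrm B\big(\tfrac73,\tfrac76\big)=0.2555\ldots-0.2658\ldots<0,$$
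where $\mathrm B$ is Euler's beta function. Hence $aT\le\frac25$.

It follows that $T_\tau\ge\frac18+2aT$. So $T$ stays positive, and $T\ge\frac18\lambda^2\int_q^{1-\eta}\lambda^{-2}dp$. Letting $\eta\to0$ gives $a\Sigma\le\frac{16}5$. Finally $\Sigma_\tau=1+2a\Sigma<8$. ∎

For $q_*\le q<p<1$, write $\tau_p=1-p$ and $\lambda_p=\lambda(p)$. Since $(\log\Delta)_\tau=1/\Sigma$, Lemma 4 gives

$$\Delta\asymp\frac\tau{\lambda^2},\qquad\frac{\Delta(p)}{\Delta(q)}\le\Big(\frac{\tau_p}{\tau_q}\Big)^{1/8}.\tag{B10}$$

In the rest of this appendix, $C$ and $c$ are absolute positive constants. Put $z=h/\sqrt\tau$ and $P_*(q)=P^\circ(q,\lambda/2)$. Inserting $y\le\lambda/\tau$ and (B10) in (B4) gives, for $q$ near $1$,

$$|\ell|\le C/\sqrt\tau,\qquad e^{-C|z|}\le P^\circ/P_*\le e^{C|z|}.\tag{B11}$$

After time $q$, the quadratic variations of $G$ and $F$ are at most $\tau$ and $\Delta$. We combine the resulting Gaussian tail bounds with (A4), (B1) and Cauchy–Schwarz.

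- For $h\ge0$ we have $G\ge h$. Hence $\lambda F=\lambda\,\mathbb E_q[F_1;G_1\le0]\le\sqrt{2\Sigma}\,e^{-z^2/4}$.
- For $-\lambda/2\le h\le0$ we have $G=\int_0^x(1-K)\ge0$, so $\lambda F\ge|h|$. Hence $G\le\mathbb E_q[|G_1|;F_1=0]\le3\sqrt\tau\,e^{-z^2/32}$.

Here $\mathbb E_q$ is conditional on $x_q=x$. Since $K=-\lambda F'=1-G'$ is monotone on $x>0$, these bounds and (B3) give

$$\big|K-\mathbf 1_{\{z<0\}}\big|+\sqrt\tau\,g\le Ce^{-cz^2}\qquad(x\ge0).\tag{B12}$$

### 5. Gaps and forces

By (B12), $K$ falls from $\frac34$ to $\frac14$ within a bounded range of $z$. By (B3), it does so over a $z$-interval of length at least $1$. Together with Lemma 3, (B11) and (B12), this shows that $\mathbb Es\asymp\sqrt\tau P_*$. Eq. (6) then yields

$$P_*(q)\asymp\lambda/\sqrt\tau.\tag{B13}$$

*Upper bounds in (3).* Consider the event $\mathcal E=\{0\le G_1\le\sqrt\tau,\ \lambda(q)F_1\le\sqrt\tau\}$. It contains the events defining $\mathcal G_+(\sqrt\tau)$ and $\mathcal F_+(\sqrt\tau/\lambda)$.

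The martingale $p\mapsto G_p-\lambda(q)F_p$ starts from $h$ at time $q$ and has quadratic variation at most $2(\tau+\Sigma)$. On $\mathcal E$ it ends within $\sqrt\tau$ of zero. Therefore
$$\mathbb P(\mathcal E\mid x_q=x)\le Ce^{-cz^2}\qquad\text{for all }x.\tag{B14}$$
Integrating against $P\lesssim P^\circ$ gives $\mathbb P(\mathcal E)\lesssim\lambda$.

*Lower bounds in (3).* Use (B1) and Chebyshev's inequality.

- If $z\in[3,4]$, then $G_1/\sqrt\tau\in[1,9]$ with conditional probability at least $\frac34$.
- If $z\in[-8,-7]$, then $\lambda(q)F_1/\sqrt\tau\in[1,17]$ with conditional probability at least $\frac34$.

Each of these starting windows has probability of order $\lambda$. To remove the factors $9$ and $17$, replace $\tau$ by a small fixed multiple $t\tau$. This works by (B10) and the concavity bound $\lambda(1-t\tau)\ge t\lambda(1-\tau)$.

Reflection in $x$ gives the same bounds for $\mathcal G_-$ and $\mathcal F_-$. This proves Theorem 2(c).

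### 6. Exponents

*Lower bound on $\lambda$.* Let $n=\int_0^\infty gP^\circ dx=\int_0^{K(q,0)}P^\circ dk$. By (B11) and (B12), $n\asymp P_*$. Integration by parts gives
$$\dot n=\tfrac12g'(q,0)P^\circ(q,0)+a\int_0^{K(q,0)}(3k-1)P^\circ dk\ge a\Big(\frac12-3\sqrt\Delta\Big)n.$$
The boundary term is nonnegative by Lemma 2. The integral is bounded using (B1) and Chebyshev's integral inequality, since $P^\circ$ increases with $k$.

By (B10), $\int a\sqrt\Delta\,dq<\infty$. Hence $n(p)\sqrt{\lambda_p}\gtrsim n(q)\sqrt{\lambda_q}$. With (B13), this reads
$$\lambda_p/\lambda_q\gtrsim(\tau_p/\tau_q)^{1/3}.\tag{B15}$$

*The reversed diffusion.* Start $X$ at time $p$ and run it toward smaller $q$, with generator $\frac12\partial_x^2+(\ell-b)\partial_x$ in the time $\tau$. The variable $u=X/\lambda-\frac12$, which equals $h/\lambda$, obeys
$$du=\lambda^{-1}\big[(\ell-aG)\,d\tau+d\tilde B\big].$$

We have $G\ge0$ for $h>0$, and $G\le\sqrt\Sigma$ for $h<0$ by (B1). So the outward drift of $u$ is at most $C/(\lambda\sqrt\tau)$. Hence $\partial_\tau\mathbb Eu^2\le\lambda^{-2}+2C\|u\|_2/(\lambda\sqrt\tau)$. Integrating with (B10),

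$$\|u_q\|_2\le|u_p|+C\sqrt{\Delta(q)},\qquad\|z_q\|_2\le C|z_p|\,(\tau_p/\tau_q)^{1/16}+C.\tag{B16}$$

The first bound also holds for $u$ stopped when $X$ hits $0$.

In the time $\log\tau$, the process $z$ has unit diffusivity and drift bounded by $C(1+|z|)$. Its transition density over a fixed duration is therefore bounded below on bounded sets.

*Upper bound on $\lambda$.* Start from $z_p=0$. The density bound, (B16) and (B12) give an absolute $\delta\in(0,1)$ such that $\mathbb E[1-K(q,X_q)]\ge\delta$ whenever $\tau_q\ge2\tau_p$.

The function $L=\log(\lambda P^\circ)$ satisfies
$$\dot L=\tfrac12L''+(\ell-b)L'-\tfrac12\ell^2-a(1-K).$$
Itô's formula along $X$, with (B11) and (B16), gives
$$\log\big(\lambda_pP_*(p)\big)\le\log\big(\lambda_qP_*(q)\big)+C-\delta\log(\lambda_q/\lambda_p).$$
With (B13), this reads
$$\lambda_p/\lambda_q\lesssim(\tau_p/\tau_q)^{1/(4-2\delta)}.\tag{B17}$$

Eqs. (3), (B15) and (B17) give (4), with $\gamma_*=1-1/(2-\delta)<\frac12$.

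It remains to bound the density. We have $x_q\to G_1$ and $P\asymp P^\circ$ on $[-1,1]$, and $P^\circ$ is even and unimodal. So on $[-1,1]\setminus\{0\}$, the law of $G_1$ has a density comparable to a nonincreasing function of $|h|$. Together with (4), this gives $\rho(h)\asymp\mathcal G_+(|h|)/|h|$. This proves Theorem 2(d).

### 7. Amplitudes

We use Harris' theorem in the form of [12]. Suppose a Markov kernel satisfies $\mathbb E|z'|\le\frac12|z|+C$, and dominates a fixed nonzero measure for all $|z|\le5C$. Then it strictly contracts a weighted total variation distance. The distance and the contraction factor depend only on $C$ and on the mass of that measure.

Split $\log\tau$ into blocks of a large fixed length. By (B16) and the density bound, every block kernel of $z$ satisfies these hypotheses with the same constants. Take two copies of $X$, started from bounded $z$ at times $p,p'\to1$. Their laws at a fixed time $q$ then approach each other in total variation.

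By (B5), $R(p,X_p)=\mathbb E\,R(q,X_q)$, and $R$ is bounded. The same holds for $R(q,-x)$, because the drift is odd. Hence there are constants $r_\pm$, positive by Lemma 3, such that
$$R\big(p,\pm(\lambda_p/2+z\sqrt{\tau_p})\big)\to r_\pm\qquad\text{as }p\to1,$$
locally uniformly in $z$.

Let $\Pi(x)=\mathbb P(0<G_1\le\sqrt\tau\mid x_q=x)$. By reflection,
$$\mathcal G_\pm(\sqrt\tau)=\int R(q,\pm x)\,\Pi(x)P^\circ(q,x)\,dx.$$
By (3), (B11), (B13) and (B14), the normalized measures $\Pi P^\circ dx$ are tight in $z$. Thus $\mathcal G_+/\mathcal G_-\to r_+/r_-$. The same argument applied to the event $\{0<F_1\le\sqrt\tau/\lambda\}$ gives $\mathcal F_+/\mathcal F_-\to r_+/r_-$. This proves (5).

If $x_0=0$, then $r_+=r_-$ by symmetry. If $x_0>0$, then $O(q,x)=R(q,x)-R(q,-x)$ solves (B5) and vanishes at $x=0$. It is positive for $x>0$ at time $q_0$, and hence at all later times.

Fix $q$ close to $1$ and start $X$ from $z_p=0$. By the stopped form of (B16), with probability at least $\frac12$ the process avoids $0$ and satisfies $|u_q|\le\frac14$, uniformly in $p$. Optional stopping gives
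$$r_+-r_-\ge\tfrac12\min_{\lambda_q/4\le x\le3\lambda_q/4}O(q,x)>0.$$
The case $x_0<0$ follows by reflection.

Finally, $\mathbb EF_1=F(0,x_0)$, and $F(0,\cdot)$ is strictly decreasing with $F(0,0)=\frac12$. This proves Theorem 2(e).

## Appendix C: Isostaticity of ground states and of all local minima

**Proof of Theorem 2(b).** The bound $\mathbb P(\mathcal E)\lesssim\lambda\to0$ and its reflection show that the event $\{G_1=0,\ F_1\in\{0,1\}\}$ is null. By (A4), the events $\{G_1=0\}$ and $\{0<F_1<1\}$ therefore agree almost surely.

On $\{G_1\ne0\}$, (B12) gives $K(q,x_q)\to0$. On $\{0<F_1<1\}$, (B1) gives $-h_q/\lambda\to F_1$, so (B12) gives $K(q,x_q)\to1$. Since $\alpha\mathbb EK^2=1$ near $q=1$, the claim follows. ∎

**Proof of Theorem 1.** The link between isostaticity and the sign of the spherical Lagrange multiplier is known from [5]. Here we determine that sign for all local minima at once.

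The function $e=\sup(-\mathcal A_0)$ is a supremum of affine functions of $\sigma$. By compactness and uniqueness of the minimizer, $\partial_\sigma e=\alpha F_0$.

On the sphere of radius $\varrho\sqrt N$, the ground state energy per variable converges to $\varrho\,e(\alpha,\sigma/\varrho)$. Its derivative at $\varrho=1$ is $e-\alpha\sigma F_0$.

Stationarity under $\lambda\to t\lambda$ gives $\alpha\mathbb E\int F^2d\nu=\int dq/\lambda$. Also $\mathbb E[F_1B_1]=-\int\mathbb EK\,dq/\lambda$. Using (A8) and Lemma 1,
$$e-\alpha\sigma F_0=\int_0^1\frac{\alpha\mathbb EK-1}\lambda\,dq=\zeta+\int J\,dy=\zeta>0.$$
So, with high probability, some point inside the ball has lower energy than every point on the sphere. We work on this event.

For any set of at most $N$ constraints, the minimal-norm solution of the equations $h_\mu=0$ almost surely has norm different from $\sqrt N$. This has two consequences. No point of the sphere has $N$ or more contacts, and no point of the sphere lies in the span of its contact patterns.

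Suppose that a local minimum $\underline w$ has fewer than $N-1$ contacts. The multiplier rule gives a real number $\zeta_N$ such that $\zeta_N\underline w$ is a subgradient of the convex function $H$ at $\underline w$.

Let $\mathcal T$ be the orthogonal complement of the contact patterns. It has dimension at least two, and $\underline w$ is not orthogonal to it. The sphere therefore contains points $\underline w'\in\underline w+\mathcal T$ distinct from $\underline w$ and arbitrarily close to it. Near $\underline w$, the function $H$ is affine on $\underline w+\mathcal T$. Hence
$$0\le H(\underline w')-H(\underline w)=\zeta_N\,\underline w\cdot(\underline w'-\underline w)=-\tfrac12\zeta_N|\underline w'-\underline w|^2,$$
so $\zeta_N\le0$.

Convexity now gives $H(\underline w'')\ge H(\underline w)+\zeta_N(\underline w\cdot\underline w''-N)\ge H(\underline w)$ for every $\underline w''$ in the ball. This is a contradiction. ∎
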